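\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\begin{flushleft}
{\Large\bf An Exact Criterion for Naked Singularities in Generalized Vaidya Collapse in Lovelock Gravity}\\[2mm]
{\small PACS: 04.20.Dw, 04.50.Kd, 04.70.Bw}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the generalized Vaidya solution of $(n+2)$-dimensional Lovelock gravity collapses to a naked singularity. The order $p$, the couplings and the two mass functions are arbitrary, provided that the energy density and flux are non-negative and the branch of the solution extends to infinite positive curvature. Let $d=n+1-2p$. For $d=0$ the singularity is always naked. For $d\ge1$ we prove that it is locally naked if and only if an integral inequality of Hardy type holds, and we find a variational formula for the Cauchy horizon. For null dust in Einstein, Gauss-Bonnet and pure Lovelock gravity the formula gives a necessary and sufficient condition for visibility from infinity, a question which had been left open even for the four-dimensional Vaidya metric. For asymptotically self-similar data we obtain the threshold in closed form, independently of the lower-order couplings. At the threshold the outcome depends on an infinite sequence of logarithmic corrections, whose sharp coefficients we compute. Finally, all data with $d$ continuous derivatives give a naked singularity, while generic data with $d-1$ continuous derivatives give a censored one.
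\end{abstract}

\section{Introduction}

Continued gravitational collapse ends in a singularity, and the basic question is whether that singularity can be seen. In the model of Oppenheimer and Snyder (1939) it lies inside a black hole (BH), and Penrose (1969) conjectured that this is the generic outcome. Many spherical solutions are now known which end in a naked singularity (NS) instead. Even in the simplest families, however, the two outcomes have usually been separated only for data of a special form.

The collapse of radiation (Vaidya, 1951) shows this well. For a mass function $\mathfrak m(v)$ in four dimensions the critical rate of growth is $1/16$ (Kuroda, 1984; Joshi et al, 1992), and Ghosh et al (2001) found its analogue in higher dimensions. Wheeler (2022) proved that the singularity is visible from infinity if $\sup \mathfrak m/v<1/16$, and is not if $\mathfrak m/v\ge1/4$ somewhere. He observed that neither constant can be improved, so that a complete answer must have a different form. For the generalized Vaidya metric (Husain, 1996; Wang et al, 1999), Mkenyeleye et al (2014, 2015) gave sufficient conditions for a NS, assuming that certain derivatives of the mass function have limits at the singularity.

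In $n+2$ dimensions the most general metric theory with second-order field equations is that of Lovelock (1971). Its Lagrangian is
\begin{equation}
{\cal L}=\sum_{i=0}^{p}c_i{\cal L}_i,\qquad 1\le p\le (n+1)/2,
\end{equation}
where ${\cal L}_i$ is the Euler density of degree $i$ in the curvature. Einstein gravity has $p=1$ and Gauss-Bonnet (GB) gravity has $p=2$.

Null dust with a power-law mass function has been studied in GB gravity (Maeda, 2006), dimensionally continued gravity (Nozawa et al, 2006), third-order gravity (Dehghani et al, 2008) and pure Lovelock gravity (Dadhich et al, 2013). Timelike dust has been treated at general order (Ohashi et al, 2011; Ganguly et al, 2026). Rudra et al (2011) considered the generalized Vaidya solution of Cai et al (2008) in three Lovelock theories. They chose power laws for the two mass functions and tabulated, for sample parameters, the roots of the equation for the tangent $X_0=\lim v/r$ of an outgoing ray.

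Here we give a necessary and sufficient condition for a NS which assumes no power law, no limit and no tangent. The main step is to show that, for all the couplings and fluids considered, the null geodesic equation is concave in a suitable power of $r$ near the singularity. Several of the tools come from other fields. Writing the solution of a concave equation as a minimum over linear ones is the quasilinearization of Bellman et al (1965). For null dust in pure Lovelock gravity the geodesic equation has the form of the equation for a reaction-diffusion front, and our inequality reduces to a version of the principles of Benguria et al (1996, 2018) for the front speed. For four-dimensional null dust it is a Li\'enard equation, for which logarithmic conditions are known in oscillation theory (Sugie et al, 1996, 2002).

Section 2 recalls the solution and states our assumptions. In section 3 we derive the criterion and the threshold. Sections 4--6 treat GB, dimensionally continued and pure Lovelock gravity. Section 7 deals with additional accretion, and section 8 contains our conclusions.

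\section{The Generalized Vaidya Solution in Lovelock Gravity}

We take $n\ge2$, $c_p>0$ and the metric
\begin{equation}
ds^2=-f(v,r)\,dv^2+2\,dv\,dr+r^2d\Omega_n^2 .
\end{equation}
The source is an ingoing null flux $\mu$ together with a fluid of density $\rho$, radial pressure $-\rho$ and tangential pressure $-\sigma\rho$. In terms of $F=(1-f)/r^2$, the field equations integrate to (Cai et al, 2008)
\begin{equation}\label{W}
W(F)\equiv\sum_{i=0}^{p}a_iF^i=\frac{M}{r^{n+1}},\qquad M=m(v)+C(v)\,r^{s},\qquad s=n\sigma+1,
\end{equation}
with $\ln r$ in place of $r^s$ if $s=0$. We have divided by the highest coefficient, so that $a_i=c_i(n+1-2p)!/[c_p(n+1-2i)!]$ and $a_p=1$. Thus $M$ is the quasi-local mass times $16\pi G(n+1-2p)!/(n!\,c_p\Omega_n)$, where $\Omega_n$ is the area of the unit sphere. Up to a positive constant, $\mu=r^{-n}\partial_vM$ and $\rho=r^{-n}\partial_rM$. Null dust is the case $C\equiv0$. We make two assumptions.

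\medskip\noindent
(A) $W$ has a real root $F_0$ with $W'>0$ on $(F_0,\infty)$, and we use the branch $F\ge F_0$.

\smallskip\noindent
(B) $m$ and $C$ are continuous and vanish for $v\le0$, and $\mu,\rho\ge0$ for all $r>0$.
\medskip

Assumption (A) covers Einstein gravity with any cosmological constant, dimensionally continued gravity, and every theory with $a_0\le0$ and $a_1,\dots,a_{p-1}\ge0$.

In (B), let $r\to0$ and $r\to\infty$ in the condition $\mu\ge0$. For $s>0$ we find that $m$ and $C$ are non-decreasing. For $s=0$ we find $C\equiv0$. For $s<0$ we find $C\ge0$, while $\rho\ge0$ requires $C\le0$. So there is no loss in taking $s>0$, with $m$ and $C$ non-decreasing and $m+C>0$ for $v>0$. Then $f$ is non-increasing in $v$, and
\begin{equation}
f\le f_0\equiv1-F_0r^2 .
\end{equation}

Now put $w=M/r^{n+1}$ and write $F=w^{1/p}+E(w)$. For large $w$, $E$ is a convergent power series in $w^{-1/p}$. For small $w$, $F$ is a convergent power series in $w^{1/j}$, where $j$ is the multiplicity of $F_0$. Hence $E$, $wE'$ and $w^2E''$ are bounded on $(0,\infty)$. We have
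\begin{equation}\label{split}
f=1-H-r^2E(w),\qquad H=\left(\frac{M}{r^d}\right)^{1/p},\qquad d=n+1-2p .
\end{equation}
With $\D=r\partial_r$ and $\nu=sCr^s/M\in[0,s]$, differentiation gives
\begin{equation}\label{ids}
\D w=(\nu-n-1)w,\qquad \D\nu=\nu(s-\nu),\qquad \D H=-\omega H,\qquad \omega=\frac{d-\nu}{p}.
\end{equation}
It follows that $\D^k(r^2E)=O(r^2)$ for $k=0,1,2$, uniformly in $v>0$.

\section{Gravitational Collapse in General Lovelock Gravity}

\subsection{Curves leaving the singularity}

Every future-directed causal curve, radial or not, satisfies $dv\ge0$ and $2\,dr\le f\,dv$. The outgoing radial null geodesics, which we call rays, solve
\begin{equation}\label{ray}
2\,\frac{dr}{dv}=f(v,r).
\end{equation}
Since $f$ is smooth in $r>0$, a causal curve cannot cross a ray outwards. The singularity is \emph{locally naked} if some causal curve has its past end point on it, and \emph{censored} otherwise. It is \emph{globally naked} if such a curve reaches arbitrarily large $r$. The Kretschmann scalar is $f_{rr}^2+2nf_r^2/r^2+2n(n-1)F^2$, so it is unbounded wherever $F$ is.

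Two cases are immediate. If $d=0$, then $f\to1-m(v)^{1/p}$ as $r\to0$. Whenever $m(v_0)<1$, the line $r=\epsilon(v-v_0)$ with small $\epsilon$ is timelike near $(v_0,0)$, so there is a NS. The same lines give a NS if $s\ge d\ge1$ and $m$ vanishes on an initial interval. The one exception to both statements occurs when $m$ vanishes initially and $\sigma\ge1$, for then $F$ stays bounded until $m$ is switched on. In that case we move $v=0$ to this later instant. The arguments are unaffected, because for $s\ge d$ they use only that $Cr^{s-d}\to0$ as $(v,r)\to(0,0)$.

For the rest of this section we may therefore suppose that
\begin{equation}\label{trap}
d\ge1,\qquad f(v,r)\to-\infty\ \text{ as } r\to0\ \text{ for each } v>0 .
\end{equation}
Then $r$ decreases along causal curves near each point $(v_0,0)$ with $v_0>0$, and only $O=(0,0)$ can be visible.

Let $b(v)=v/2+O(v^3)$ solve $2b'=f_0(b)$ with $b(0)=0$, and let $R_\epsilon(v)$ be the ray starting at $(\epsilon,b(\epsilon))$. Since $f\le f_0$, we have $R_\epsilon\le b$, and $R_\epsilon$ decreases as $\epsilon\downarrow0$. Every causal curve from $O$ lies below $b$, and hence below every $R_\epsilon$. So if such a curve reaches $v=\delta$ at a positive radius, then $R=\lim R_\epsilon$ is positive on $(0,\delta]$. Conversely, if this limit exists and is positive on $(0,\delta]$, continuous dependence on initial data makes it a ray, and $R\le b$ shows that it starts at $O$. It is the outermost ray from $O$, that is, the Cauchy horizon.

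Such a ray always signals a true curvature singularity, as Wheeler (2022) showed for the Vaidya metric. Indeed, follow the ray through any point below $R$ into the past. It can neither cross $R$ nor reach $r=0$ at $v>0$, so it also starts at $O$. Suppose that $F$ is bounded along two of these rays. Both then have $r=v/2+O(v^3)$, so $w$ is bounded between them. There $H=r^2w^{1/p}=O(r^2)$, and \eqref{ids} gives $f_r=O(r)$. By Gronwall's inequality the two rays coincide. Thus the curvature is unbounded along all the rays from $O$ but at most one.

\subsection{Concavity of the ray equation}

Choose
\begin{equation}\label{eta}
\eta=\begin{cases} d/p, & s\ge d\ \text{ or }\ C\equiv0,\\ (d-s)/p, & \text{otherwise},\end{cases}
\qquad \gamma=1+\eta,\qquad z=r^\gamma .
\end{equation}
Equation \eqref{ray} becomes $z'=\Phi(v,z)\equiv\frac{\gamma}{2}r^\eta f$, and
\[
\Phi_z=\frac{(\D+\eta)f}{2r},\qquad \Phi_{zz}=\frac{(\D-1)(\D+\eta)f}{2\gamma r^{2+\eta}} .
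\]
From $\D H=-\omega H$ we obtain
\begin{equation}\label{conc}
\begin{aligned}
(\D+\eta)(1-H)&=\eta+(\omega-\eta)H,\\
(\D-1)(\D+\eta)(1-H)&=-\eta-\big[(\omega+1)(\omega-\eta)-\D\omega\big]H .
\end{aligned}
\end{equation}
If $s<d$ or $C\equiv0$, then $\omega\ge\eta$ and $\D\omega\le0$. The first line is then at least $\eta$ and the second is at most $-\eta$. If $s\ge d$, then $\omega-\eta=-\nu/p$ and $\D\omega=-\nu(s-\nu)/p$. The terms containing $H$ are then bounded multiples of
\[
\nu H=s\,(Cr^s/M)^{1-1/p}\,(Cr^{s-d})^{1/p}\le s\,(Cr^{s-d})^{1/p},
\]
which tends to zero at $O$. In both cases the remainder $r^2E$ in \eqref{split} adds only $O(r^2)$. So the constant $\eta$ absorbs all the errors, and there is an $r_0>0$ such that
\begin{equation}\label{sign}
\Phi_z>0,\qquad \Phi_{zz}<0\qquad\text{for }\ 0<v\le r_0,\quad 0<r\le r_0 .
\end{equation}
We take $r_0$ so small that the same inequalities hold for $\Phi_0=\frac{\gamma}{2}r^\eta f_0$, and that $b(v)\le v$ for $v\le r_0$.

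\subsection{The criterion}

By a \emph{test function} on $[0,\delta]$ we mean a continuous, piecewise continuously differentiable $u$ with $u(0)=0$ and with $u'$ between two positive constants. For $0<\delta\le r_0$ define
\begin{equation}\label{I}
I_\delta[u]=\int_0^\delta\sup_{0<r\le r_0}\left\{\Big(\frac ru\Big)^{\eta}\left[f(v,r)-\frac{2\eta}{\gamma}\,\frac{u'}{u}\,r\right]\right\}dv,
\qquad
Z(\delta)=\frac\gamma2\,\inf_u\,u(\delta)^\eta I_\delta[u].
\end{equation}
The integrand is bounded above because $f$ is, so the integral exists in $[-\infty,\infty)$. With $g=u^{-\eta}$,
\begin{equation}\label{Ig}
\frac\gamma2 I_\delta[u]=\int_0^\delta\sup_z\,\big[g\,\Phi(v,z)+g'z\big]\,dv .
\end{equation}

\emph{Lower bound.} Suppose that $R$ exists on $(0,\delta]$. At $z=R^\gamma$ the bracket in \eqref{Ig} equals $(gR^\gamma)'$, and $gR^\gamma=O(v)$ as $v\to0$. Integration gives $Z(\delta)\ge R(\delta)^\gamma$.

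\emph{Upper bound.} Fix $\epsilon$ and a time $v_2\in[\epsilon,\delta]$ up to which $R_\epsilon$ is positive. Put $z_2=R_\epsilon(v_2)^\gamma$, $\Phi_2=\Phi(v_2,z_2)$ and $\xi_2=\Phi_z(v_2,z_2)>0$, and define
\[
\tilde\Phi(v,z)=\begin{cases}\Phi_0(z), & v<\epsilon,\\ \Phi(v,z), & \epsilon\le v\le v_2,\\ \Phi_2+\xi_2(z-z_2), & v>v_2 .\end{cases}
\]
This function is increasing and concave in $z$. It satisfies $\tilde\Phi\ge\Phi$, because $f\le f_0$, $f$ is non-increasing in $v$, and a concave function lies below its tangents. Let $\zeta$ be the solution of $\zeta'=\tilde\Phi(v,\zeta)$ which equals $b^\gamma$ up to $\epsilon$ and $R_\epsilon^\gamma$ up to $v_2$. After $v_2$ the equation is linear, and $\zeta$ is allowed to become negative.

Define $g>0$ by $g'=-\tilde\Phi_z(v,\zeta)\,g$. On $(0,\epsilon]$ we have $g\propto1/\Phi_0(\zeta)$, so $u=g^{-1/\eta}\propto b\,f_0(b)^{1/\eta}$. On $[\epsilon,\delta]$, $u'/u$ lies between positive constants. Hence $u$ is a test function. By concavity, for every $z$,
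\[
g\Phi+g'z\le g\big[\tilde\Phi(v,z)-\tilde\Phi_z(v,\zeta)\,z\big]\le g\big[\tilde\Phi(v,\zeta)-\tilde\Phi_z(v,\zeta)\,\zeta\big]=(g\zeta)' .
\]
Since $g\zeta\to0$ as $v\to0$, equation \eqref{Ig} yields
\begin{equation}\label{upper}
Z(\delta)\le\zeta(\delta).
\end{equation}
If $R$ exists on $(0,\delta]$, we take $v_2=\delta$ and let $\epsilon\to0$. This gives $Z(\delta)\le R(\delta)^\gamma$.

If $R$ does not exist on $(0,\delta]$, there is a $v_1\in(0,\delta]$ at which either some $R_\epsilon$ or their limit reaches zero. In both cases we can choose points $(v_2,z_2)$ with $v_1/2\le v_2\le v_1$ and $z_2\to0$. By \eqref{trap} and \eqref{sign}, $\Phi_2\le\Phi(v_1/2,z_2)\le-k$ for a fixed $k>0$ once $z_2$ is small. Then
\[
\zeta(\delta)=z_2+\Phi_2\,\frac{e^{\xi_2(\delta-v_2)}-1}{\xi_2}\le z_2-k(\delta-v_1),
\]
and \eqref{upper} gives $Z(\delta)\le-k(\delta-v_1)\le0$. If the singularity is censored we may take $v_1\le\delta/2$, so $Z(\delta)<0$ for every $\delta$. We have proved our main result.

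\medskip\noindent
{\bf Result 1.} \emph{Assume (A), (B) and \eqref{trap}. The singularity is locally naked if and only if there is a $\delta\in(0,r_0]$ such that}
\begin{equation}\label{main}
I_\delta[u]\ge0\qquad\text{\emph{for every test function }}u .
\end{equation}
\emph{Moreover, a causal curve from the singularity reaches $v=\delta\le r_0$ at a positive radius if and only if $Z(\delta)>0$, and the Cauchy horizon is then at $R(\delta)=Z(\delta)^{1/\gamma}$.}
\medskip

The particular value \eqref{eta} of $\eta$ was used only to obtain \eqref{sign}. If $F_0=0$ and \eqref{sign} holds for all $v,r>0$ with some $\eta>0$, the derivation applies with $r_0=\infty$ and any $\delta$. Suppose in addition that the influx stops at $v=T$, and that $f(T,r)>0$ exactly for $r>r_h$. A ray then escapes exactly when it is outside $r_h$ at $v=T$. Hence
\begin{equation}\label{global}
\text{the singularity is globally naked}\iff Z(T)>r_h^{\gamma}.
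\end{equation}

\subsection{The threshold}

Suppose now that $m/v^d\to m_0$ and $Cv^{s-d}\to C_0$ as $v\to0$, with finite limits. Note that $C_0=0$ whenever $s\ge d$. Put $x=r/v$, $t=\ln(1/v)$ and
\begin{equation}
H_0(x)=\big(m_0x^{-d}+C_0x^{s-d}\big)^{1/p},\qquad \Psi=2x-1+H_0,\qquad \Delta=\inf_{0<x\le1}\Psi .
\end{equation}
A curve $x(t)$ is causal if $2x_t\ge2x-f$, with equality for rays, and rays from $O$ have $0<x\le1$. If $\Delta<0$, a line $x={\rm const}$ with $\Psi(x)<0$ is timelike near $O$, so there is a NS. On the other hand $H\ge(1-o(1))H_0$ uniformly in $x$, so every ray from $O$ satisfies
\begin{equation}\label{lower}
2x_t\ge(1-e)\Psi(x)-2e
\end{equation}
for some positive $e(t)\to0$. If $\Delta>0$ this drives $x$ above $1$ as $t\to\infty$, so the singularity is censored.

The boundary $\Delta=0$ is reached when $\Psi$ has a double zero $x_*$, that is, when $m_0+C_0x^s$ is tangent to $x^d(1-2x)^p$. If $C_0=0$ this gives
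\begin{equation}\label{lam}
x_*=\frac{d}{2(d+p)},\qquad m_0=\lambda_*\equiv\frac{d^{\,d}\,p^{\,p}}{2^d\,(d+p)^{d+p}} .
\end{equation}
For $s<d$ it gives the curve
\begin{equation}\label{curve}
\begin{aligned}
m_0&=s^{-1}x_*^{d}(1-2x_*)^{p-1}\big[2(d+p-s)x_*-(d-s)\big],\\
C_0&=s^{-1}x_*^{d-s}(1-2x_*)^{p-1}\big[d-2(d+p)x_*\big],
\end{aligned}
\qquad \frac{d-s}{2(d+p-s)}\le x_*\le\frac{d}{2(d+p)} .
\end{equation}

On this boundary the root equation $\Psi=0$ has a positive solution, but that does not settle the outcome. Assume that the two limits are approached at the rate $O(t^{-2})$, and put
\begin{equation}\label{V}
y=\tfrac14H_0''(x_*)\,(x-x_*),\qquad V(t)=\tfrac18H_0''(x_*)\big[H(v,x_*v)-H_0(x_*)\big]=O(t^{-2}).
\end{equation}
Since $x^2H_0''=[\omega(\omega+1)-\D\omega]H_0$, with $\omega$ evaluated for the limiting data, $H_0''$ has a positive lower bound on $(0,1]$. For curves with $y=O(1/t)$, Taylor expansion turns the causal condition into
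\begin{equation}\label{ric}
y_t\ge y^2+V+O(t^{-3}),
\end{equation}
again with equality for rays.

We need one elementary fact: if $y_t\ge ay^2-K/t^2$ for all large $t$, with $a>0$, then $y=O(1/t)$. Indeed, $Y=ty$ obeys $tY_t\ge aY^2+Y-K\ge aY^2/2$ when $|Y|\ge L$, for a large constant $L$. A value $Y\ge L$ would lead to blow-up at finite $t$. The region $Y<-L$ is left in a finite time and cannot be entered again.

Suppose that a ray leaves $O$. Inequality \eqref{lower} holds with $e=O(t^{-2})$, and $\Psi$ is at least a positive multiple of $y^2$. Hence $y=O(1/t)$, and \eqref{ric} applies. The positive function $\chi=\exp(-\int y\,dt)$ solves $\chi_{tt}+(y_t-y^2)\chi=0$, where $y_t-y^2\ge V-t^{-5/2}$ for large $t$. By Sturm's comparison theorem the potential $V-t^{-5/2}$ is non-oscillatory, meaning that its equation has a solution which is positive for all large $t$.

Conversely, suppose that $\chi>0$ solves $\chi_{tt}+(V+t^{-5/2})\chi=0$ for large $t$. Then $y=-\chi_t/\chi$ satisfies $y_t=y^2+V+t^{-5/2}$, so $y=O(1/t)$. By \eqref{ric} it defines a causal curve from $O$.

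\medskip\noindent
{\bf Result 2.} \emph{The singularity is naked if $\Delta<0$ and censored if $\Delta>0$. The boundary is \eqref{lam} or \eqref{curve}, whatever the values of $a_0,\dots,a_{p-1}$. On the boundary, with corrections $O(t^{-2})$, it is naked if $V+t^{-5/2}$ is non-oscillatory and censored if $V-t^{-5/2}$ is oscillatory.}
\medskip

To make the last statement explicit, let $L_0=t$, $L_1=t\ln t$, $L_2=t\ln t\,\ln\ln t$, and so on. The potential
\[
V_{k,\kappa}=\sum_{j=0}^{k-1}\frac1{4L_j^2}+\frac{\kappa}{L_k^2},\qquad k=0,1,2,\dots,
\]
is non-oscillatory if and only if $\kappa\le1/4$ (Hille, 1948; Hartman, 1948). By Sturm comparison a term $O(t^{-5/2})$ does not change this, because it is $o(L_{k+1}^{-2})$. For null dust with $m=\lambda_*v^d[1+\varepsilon(t)]$, equation \eqref{V} gives $V=(d+p)\varepsilon/(2pd)+O(t^{-4})$. Therefore, for every $k$,
\begin{equation}\label{logs}
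m=\lambda_*v^d\left[1+\frac{2pd}{d+p}\,V_{k,\kappa}\Big(\ln\frac1v\Big)\right]\ \text{ near $v=0$ gives a NS}\iff\kappa\le\frac14 .
\end{equation}
For example, the Vaidya mass $\mathfrak m=m/2=(v/16)(1+\kappa/\ln^2v)$ has a continuous derivative with $\mathfrak m'(0^+)=1/16$, yet its singularity is censored for $\kappa>1/4$. So the rule that $\mathfrak m'(0^+)\le1/16$ is equivalent to local nakedness, quoted by Wheeler (2022), fails in the case of equality.

\section{Gravitational Collapse in Gauss-Bonnet Gravity}

For $c_0=0$, $c_1=1$ and $c_2=\alpha>0$ we have $W=F^2+a_1F$ with $a_1=1/[(n-1)(n-2)\alpha]$, and $d=n-3$. Assumption (A) selects the branch with an Einstein limit.

In five dimensions $d=0$, so the collapse always gives a NS. For null dust, if $m(v_0)\ge1$, then \eqref{split} gives $f\le Kr^2$ for $v\ge v_0$, and by Gronwall's inequality no causal curve leaves $(v_0,0)$. The visible points are thus exactly those with $m(v_0)<1$. In particular no ray leaves the point $m(v_0)=1$, a possibility which Maeda (2006) left open.

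In six or more dimensions Result 2 gives the values in Table I.

\begin{center}
\begin{tabular}{|l|ccccc|}
\hline\hline
Dimension & 6 & 7 & 8 & 9 & 10\\ \hline
Critical power $d$ & 1 & 2 & 3 & 4 & 5\\
$\lambda_*$ & $2/27$ & $1/64$ & $27/6250$ & $1/729$ & $3125/6588344$\\
$A_*$ & $1/3$ & $1/2$ & $3/5$ & $2/3$ & $5/7$\\
$\sigma_*$ & $0$ & $1/5$ & $1/3$ & $3/7$ & $1/2$\\
\hline\hline
\end{tabular}
\end{center}
{\bf Table I:} Exact thresholds in GB gravity. Null dust with $m=\lambda_*v^d(1+A/\ln^2v)$ gives a NS exactly when $A\le A_*$. The fluid can shift the critical value of $m_0$ only if $\sigma<\sigma_*=(d-1)/n$.\\

The root equation of Rudra et al (2011) is the squared relation $H_0^2=(1-2x)^2$ with $X_0=1/x$. Its roots with $X_0<2$ require $f>1$, so they do not describe rays on the branch with an Einstein limit.

For null dust with $n\ge4$ we can also decide global visibility. Put $N=n+1\ge5$ and $\vartheta=FW'/W\in(1,2)$. Then $F\,d\vartheta/dF=(\vartheta-1)(2-\vartheta)$ and $\D(1-f)=-\tilde\omega(1-f)$, where $\tilde\omega=N/\vartheta-2\ge1/2$. Writing $q=2-\vartheta$ and using $\vartheta(5-\vartheta)\ge4$, we get
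\[
\frac{\D\tilde\omega}{\tilde\omega(\tilde\omega+1)}=\frac{(\vartheta-1)(2-\vartheta)}{\vartheta(1-2\vartheta/N)(1-\vartheta/N)}\le\frac{25\,q(1-q)}{4(1+2q)}<\frac9{10}.
\]
The last step holds because $125q^2-89q+18$ has negative discriminant. Take $\eta=1/20\le\tilde\omega/10$, so that $(\tilde\omega+1)(\tilde\omega-\eta)\ge\D\tilde\omega$. The identities \eqref{conc}, with $1-f$ and $\tilde\omega$ in place of $H$ and $\omega$, now give \eqref{sign} for all $v,r>0$. So \eqref{global} holds for every $\alpha>0$ and every mass function that is constant for $v\ge T$, with $r_h$ given by $r_h^{n-3}+a_1r_h^{n-1}=m(T)$.

\section{Gravitational Collapse in Dimensionally Continued Gravity}

Here $W=(F+\ell^{-2})^p$, where $\ell$ is a length and $p$ is the integer part of $(n+1)/2$. Thus $f=1+r^2/\ell^2-H$.

In odd dimensions $d=0$, and there is a NS for all data satisfying (B). As in section 4, no ray leaves the point $m(v_0)=1$ in null dust collapse. This answers the corresponding question of Nozawa et al (2006).

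In even dimensions $d=1$ and $p=n/2$. For null dust, and for every fluid with $\sigma\ge0$, the threshold is
\begin{equation}
\lambda_*=\frac{p^{\,p}}{2(p+1)^{p+1}}=\frac18,\ \ \frac2{27},\ \ \frac{27}{512},\ \ \frac{128}{3125}\qquad\text{in 4, 6, 8, 10 dimensions}.
\end{equation}
For $-1/n<\sigma<0$ it is the curve \eqref{curve}. Nozawa et al (2006) found that null dust with $m=m_0v$ gives a NS for $m_0\le\lambda_*$. They left the case $m_0>\lambda_*$ open, since a ray need not follow a power law. Result 2 shows that this case is censored.

\section{Gravitational Collapse in Pure Lovelock and Einstein Gravity}

Pure Lovelock gravity has $W=F^p+a_0$. For $a_0\le0$ and $d\ge1$, Result 2 gives a NS whenever $m_0$ and $C_0$ are small. So the conclusion of Rudra et al (2011) that only BHs form does not extend beyond their sample values. For self-similar null dust such NSs were found by Dadhich et al (2013).

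Now take $a_0=0$, $d\ge1$ and null dust with an arbitrary mass function. Einstein gravity in any dimension is the case $p=1$. With $\eta=d/p$ we have $f=1-m^{1/p}r^{-\eta}$ and $\Phi=\frac\gamma2(z^{\eta/\gamma}-m^{1/p})$, so \eqref{sign} holds everywhere and we may take $r_0=\infty$. The supremum in \eqref{I} is attained at $r=u/(2u')$, which gives
\begin{equation}\label{Ipure}
I_\delta[u]=\int_0^\delta\left[\frac1{\gamma\,(2u')^{\eta}}-\frac{m^{1/p}}{u^{\eta}}\right]dv .
\end{equation}
Also $r_h=m(T)^{1/d}$. Result 1 and \eqref{global} therefore take the following form.

\medskip\noindent
{\bf Result 3.} \emph{Null dust in pure Lovelock gravity with $a_0=0$ and $d\ge1$ forms a locally naked singularity if and only if, for some $\delta>0$ and all test functions,}
\begin{equation}\label{hardy}
\gamma\int_0^\delta\frac{m^{1/p}}{u^{\eta}}\,dv\le\int_0^\delta\frac{dv}{(2u')^{\eta}} .
\end{equation}
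\emph{If $m$ is constant for $v\ge T$, the singularity is globally naked if and only if}
\begin{equation}\label{hardyglobal}
\inf_u\ u(T)^\eta\int_0^T\left[\frac1{(2u')^{\eta}}-\frac{\gamma\,m^{1/p}}{u^{\eta}}\right]dv>2\,m(T)^{\gamma/d}.
\end{equation}

Inequality \eqref{hardy} is a weighted Hardy inequality with the negative exponent $-\eta$. For $p=d=1$, condition \eqref{hardyglobal} decides every influx of finite duration that falls between the bounds $1/16$ and $1/4$ of Wheeler (2022). Two simple tests follow.

First, $u^{-\eta}$ is positive and decreasing, so it is a superposition of indicator functions of intervals $(0,v)$. By \eqref{Ipure}, lowering $\int_0^vm^{1/p}$ for all $v$ can only increase $Z$. The mass function $\lambda_*v^d$ has the ray $r=x_*v$. Hence
\begin{equation}\label{avg}
\int_0^vm^{1/p}\,dv'\le\frac{\lambda_*^{1/p}\,v^\gamma}{\gamma}\ \text{ for all } v>0\quad\Longrightarrow\quad R(v)\ge x_*v,
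\end{equation}
and the singularity is globally naked. For the Vaidya metric the hypothesis reads $\int_0^v\mathfrak m\le v^2/32$, which is weaker than $\mathfrak m\le v/16$.

Second, take $u=v_1^{1/\eta}v$ on $[0,v_1]$ and $u=v^{\gamma/\eta}$ on $[v_1,v_2]$. If a signal from the singularity survives until $v_2$, then $I_{v_2}[u]>0$, which implies
\begin{equation}\label{dur}
\int_{v_1}^{v_2}\left[\Big(\frac m{v^d}\Big)^{1/p}-\lambda_*^{1/p}\right]\frac{dv}v<\frac1{2^\eta\gamma}\qquad\text{for all } 0<v_1<v_2 .
\end{equation}
This limits how long the influx may stay above the threshold, and is a condition of the kind that Wheeler suggested.

These tests show that the upper and lower limits of $m/v^d$ cannot decide the outcome. Take $p=d=1$ and $m=\frac v8\big(\frac78+\frac15\sin\phi\big)$ near $v=0$, with either $\phi=\sqrt{12}\,\ln v$ or $\phi=\ln\ln(1/v)$. In both cases $m$ is increasing, and $m/v$ oscillates between $27/320$ and $43/320$, on either side of $\lambda_*=40/320$. In the first case $\int_0^vm\le\frac18\big(\frac7{16}+\frac1{20}\big)v^2<v^2/16$, so there is a NS by \eqref{avg}. In the second, $m/v\ge\lambda_*+1/320$ whenever $\sin\phi\ge3/4$. This happens on arbitrarily long intervals of $\ln v$ as $v\to0$, so the singularity is censored by \eqref{dur}.

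Inequality \eqref{hardy} also governs the other Lovelock theories. Let ${\cal N}$ be the ratio of its left side to its right side, after taking the supremum over $u$ and then the infimum over $\delta$. In any theory satisfying (A), with $C\equiv0$ or $s\ge d$, we have $f=1-m^{1/p}r^{-\eta}+o(1)$ at $O$. So near $O$, $f$ lies between two functions $k-m^{1/p}r^{-\eta}$ with $k$ as close to $1$ as we wish. The substitution $r=k\tilde r$ turns their ray equations into that of the pure theory, with $m^{1/p}$ multiplied by $k^{-\gamma}$. Comparison and Result 3 then show that the singularity is naked if ${\cal N}<1$ and censored if ${\cal N}>1$.

\section{Gravitational Collapse with Additional Accretion}

Suppose that further null fluid of positive energy falls on the collapsing object. By \eqref{W}, this replaces $m$ by $m+m_1$, where $m_1$ is non-decreasing and vanishes for $v\le0$. Then $f$ decreases, so every causal curve of the new metric is causal for the old one. Such accretion can hide a singularity, but it can never uncover one. Rudra et al (2011) reached the opposite conclusion by adding a term containing $\dot m$ directly to $f$, which in general takes the metric out of the family \eqref{W}.

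Whether a small amount of accretion hides the singularity depends on its smoothness. Let $d\ge1$. If $m$ and $C$ have $d$ continuous derivatives across $v=0$, they are $o(v^d)$. Then $m_0=C_0=0$, so $\Delta=-1$ and there is a NS.

Suppose instead that $m(v_j)>v_j^d$ along a sequence $v_j\downarrow0$. For $v\ge v_j$ and $r\le b(v_j)$, equation \eqref{split} gives $f\le1-2^{d/p}+o(1)$, so $f\le-k$ with a fixed $k>0$ for large $j$. Any causal curve from $O$ is in this region at $v=v_j$, and it reaches $r=0$ before $v=(1+2/k)v_j$. Since $v_j\to0$, no such curve exists.

Now consider the non-decreasing functions on $(-\infty,T]$ which vanish for $v\le0$ and have $d-1$ continuous derivatives. They form a complete metric space in the ${\cal C}^{d-1}$ norm. Let $U_j$ be the set of those with $m(v)>v^d$ for some $v\in(0,1/j)$. It is open. It is also dense, because it contains $m+\epsilon\max(v,0)^{d-1/2}$ for every $m$ and every $\epsilon>0$. By Baire's theorem $\bigcap_jU_j$ is a dense $G_\delta$ set, and all its members are censored.

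\medskip\noindent
{\bf Result 4.} \emph{Assume (A), (B) and $d\ge1$. All data $m,C$ of class ${\cal C}^d$ that form a singularity form a locally naked one. For $m$ in a dense $G_\delta$ subset of the mass functions of class ${\cal C}^{d-1}$, the singularity is censored, whatever $C$ may be.}
\medskip

For the Vaidya metric the first half was noted by Wheeler (2022). The second half is an elementary counterpart of the instability under rough perturbations which Christodoulou (1999) proved for a scalar field.

\section{Conclusions}

We have found a necessary and sufficient condition, \eqref{main}, for generalized Vaidya collapse in Lovelock gravity to end in a locally naked singularity. It holds for arbitrary mass functions, including those for which the tangent $X_0$ does not exist. For null dust in Einstein, GB and pure Lovelock gravity without a cosmological term, the same functional decides whether the singularity is visible from infinity.

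The outcome is organized by the integer $d=n+1-2p$. If $d=0$ there is always a NS. If $d\ge1$ the critical growth is $m\sim\lambda_*v^d$, and only the highest coupling enters it. The fluid can move the threshold only if $\sigma<(n-2p)/n$, and it then favours censorship. In particular a phantom fluid does not move it. At the threshold a positive root $X_0$ does not guarantee a NS, and the outcome depends on the logarithmic terms in \eqref{logs}. The same integer $d$ is the degree of smoothness at which generic censorship gives way to nakedness for all data.

We have not treated branches that end at a finite value of $F$, as in GB gravity with $\alpha<0$, or branches with $F<F_0$. Nor have we treated a non-zero fluid with $\sigma\le-1/n$, for which the flux or the density is negative somewhere. All the results concern spherical symmetry.

\section*{References}
{\small\parindent=0pt
Bellman, R. E., Kalaba, R. E.: \emph{Quasilinearization and Nonlinear Boundary-Value Problems}, Elsevier (1965).

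Benguria, R. D., Depassier, M. C.: Phys. Rev. Lett. {\bf 77}, 1171 (1996); Ann. Henri Poincar\'e {\bf 19} (2018), arXiv:1706.08197.

Cai, R.-G., Cao, L.-M., Hu, Y.-P., Kim, S. P.: Phys. Rev. D {\bf 78}, 124012 (2008), arXiv:0810.2610.

Christodoulou, D.: Ann. Math. {\bf 149}, 183 (1999).

Dadhich, N., Ghosh, S. G., Jhingan, S.: arXiv:1308.4312 (2013).

Dehghani, M. H., Farhangkhah, N.: arXiv:0806.1426 (2008).

Ganguly, A., Gannouji, R., Kumar, A.: arXiv:2606.20540 (2026).

Ghosh, S. G., Dadhich, N.: Phys. Rev. D {\bf 64}, 047501 (2001).

Hartman, P.: Amer. J. Math. {\bf 70}, 764 (1948).

Hille, E.: Trans. Amer. Math. Soc. {\bf 64}, 234 (1948).

Husain, V.: Phys. Rev. D {\bf 53}, R1759 (1996).

Joshi, P. S., Dwivedi, I. H.: Gen. Rel. Grav. {\bf 24}, 129 (1992).

Kuroda, Y.: Prog. Theor. Phys. {\bf 72}, 63 (1984).

Lovelock, D.: J. Math. Phys. {\bf 12}, 498 (1971).

Maeda, H.: Class. Quantum Grav. {\bf 23}, 2155 (2006), gr-qc/0504028.

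Mkenyeleye, M. D., Goswami, R., Maharaj, S. D.: arXiv:1407.4309 (2014); arXiv:1503.06651 (2015).

Nozawa, M., Maeda, H.: Class. Quantum Grav. {\bf 23}, 1779 (2006), gr-qc/0510070.

Ohashi, S., Shiromizu, T., Jhingan, S.: Phys. Rev. D {\bf 84}, 024021 (2011).

Oppenheimer, J. R., Snyder, H.: Phys. Rev. {\bf 56}, 455 (1939).

Penrose, R.: Riv. Nuovo Cim. {\bf 1}, 252 (1969).

Rudra, P., Biswas, R., Debnath, U.: arXiv:1101.0386 (2011).

Sugie, J., Hara, T.: Proc. Amer. Math. Soc. {\bf 124}, 3173 (1996).

Sugie, J., Yamaoka, N.: Nonlinear Anal. {\bf 50}, 373 (2002).

Vaidya, P. C.: Proc. Indian Acad. Sci. A {\bf 33}, 264 (1951).

Wang, A., Wu, Y.: Gen. Rel. Grav. {\bf 31}, 107 (1999).

Wheeler, J.: arXiv:2205.11639 (2022).
\par}

\end{document}
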